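\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}

\begin{document}
\title{A Freiheitssatz for actions on the line\\ and Magnus' root problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An element $r$ of a free group $F$ is a normal root of $w$ if $w$ lies in the normal closure of $r$. In 1930 Magnus posed the problem of finding all normal roots of a given word. We solve it for every word in which some generator occurs with only one sign, in particular for all positive words. McCool had obtained such a result for the words $x^ky^l$. The solution follows from a Freiheitssatz that holds for all relators and all actions of $F$ on the oriented line: if $r$ crosses an interval in both directions, then so does every non-trivial consequence $w$ of $r$. This theorem also gives the inequality $|r|\leqslant 6\scl(r)\,|w|$ for $r\in[F,F]$.
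\end{abstract}

\section{Introduction}

Let $F$ be the free group on a finite set $X$, and let $\nc{r}$ denote the normal closure of $r\in F$. If $w\in\nc{r}$, then $w$ is a \emph{consequence} of $r$, and $r$ is a \emph{normal root} of $w$. In the article that contains the Freiheitssatz, W.~Magnus \cite{Mag} asked for the determination of all normal roots of a given word. He settled the symmetric case: two elements which are normal roots of each other are conjugate up to inversion. This statement, now called the Magnus property, has been carried over to surface groups and related amalgams \cite{Bog,How04,BS,Fel}.

Much less is known about the root problem itself, even in free groups; see \cite[Chapter~1]{LN} for its history. Magnus found the normal roots of a generator, of the commutator $[x,y]$ and of certain words $x^ky^l$. Following work of A.~Steinberg \cite{Ste}, J.~McCool completed the last family.

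\begin{theorem}[\cite{McC}]\label{McCool}
For non-zero integers $k,l$, the word $x^ky^l$ has only finitely many normal roots up to conjugacy, and they can be found algorithmically.
\end{theorem}

The obstacle is that a consequence can be far shorter than the relator. For instance, every primitive element of $F(x,y)$ is a normal root of $[x,y]$. Newman's Spelling Theorem \cite{New} bounds the length of consequences from below, but only when the relator is a proper power. Our Main Theorem restricts the consequences of an arbitrary relator.

By an \emph{action} we always mean a right action of $F$ on $\R$ by increasing homeomorphisms. It is given by an arbitrary choice of such a homeomorphism for each element of $X$. A \emph{factor} of a cyclically reduced word $r\neq1$ is a subword of a positive power of $r$. Let $a\leqslant b$. We say that $r$ \emph{crosses $[a,b]$ upwards} if $a\cdot u>b$ for some factor $u$ of $r$, and \emph{downwards} if $b\cdot v<a$ for some factor $v$ of $r$.

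\begin{main}\label{Main}
Let $r,w\in F$ be non-trivial cyclically reduced words with $w\in\nc{r}$. If, for some action, $r$ crosses an interval $[a,b]$ both upwards and downwards, then so does $w$.
\end{main}

The action is not required to factor through $F/\nc{r}$. The element $r$ may even act without fixed points. Hence one can design an action to detect a given feature of $r$.

The simplest actions are those by translations. We write $u_x$ for the exponent sum of $x\in X$ in a word $u$.

\begin{corollary}\label{Signed}
Let $r,w$ be as in the Main Theorem, let $x\in X$ and $m\geqslant1$. If $r$ has factors $u,v$ with $u_x\geqslant m$ and $v_x\leqslant-m$, then $w$ has such factors as well. In particular, if both $x$ and $x^{-1}$ occur in $r$, then both occur in $w$.
\end{corollary}

For $r_x=0$ this is the classical comparison of widths in an infinite cyclic cover. It underlies Magnus' method, and versions of it drive the proofs in \cite{BS} and \cite{Fel}. For $r_x\neq0$ that cover is not available. M.~Cohen and C.~Rourke \cite[Section~6]{CR} excluded consequences that are positive in $x$ when the exponents of $x$ in $r$ form a so-called amenable shape, which covers the case $r_x=\pm1$. They allow arbitrary torsion-free coefficient groups; see also \cite{FR}. Corollary~\ref{Signed} needs no condition on the shape.

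With a second action we solve Magnus' problem for a large class of words.

\begin{theorem}\label{Roots}
Let $w$ be a cyclically reduced word in which a generator $x$ occurs $m\geqslant1$ times and $x^{-1}$ does not occur. Let $L$ be the maximal length of a factor of $w$ without $x$. Then every normal root of $w$ is conjugate to a word
\[
(xg_1\,xg_2\cdots xg_k)^{\pm1},
\]
where $k$ divides $m$ and the $g_i$ are reduced words of length at most $L$ without $x^{\pm1}$. Consequently:
\begin{enumerate}
\item[\rm(1)] Every cyclically reduced normal root of $w$ has length at most $(|w|+1)^2/4$. So $w$ has only finitely many normal roots up to conjugacy, and there is an algorithm that lists them.
\item[\rm(2)] If $w$ is a positive word, then every normal root of $w$ is conjugate, up to inversion, to a positive word whose length divides $|w|$.
\end{enumerate}
\end{theorem}

The theorem applies to at least $(2|X|-2)^{\ell-1}$ words of each length $\ell$. The bound in (1) is asymptotically optimal up to a factor of $2$ (Remark~\ref{Sharp}).

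The next application concerns all words $w$.

\begin{theorem}\label{Girth}
Let $r\neq1$ be cyclically reduced, and suppose that $u$ and $u^{-1}$ are both factors of $r$. Then every non-trivial element of $\nc{r}$ has length at least $2|u|$.
\end{theorem}

Let $\cl$ denote the commutator length in $F$, and let $\scl(r)=\lim_{k\to\infty}\cl(r^k)/k$.

\begin{corollary}\label{Scl}
Let $r\in[F,F]$ be cyclically reduced and $1\neq w\in\nc{r}$. Then
\[
|r|\leqslant(6\cl(r)-3)\,|w|\qquad\text{and}\qquad|r|\leqslant6\scl(r)\,|w|.
\]
In particular, for every $C$, each non-trivial element of $F$ has only finitely many conjugacy classes of normal roots $r\in[F,F]$ with $\scl(r)\leqslant C$.
\end{corollary}

We do not solve the root problem for all words. In particular, we do not decide whether every $w\notin[F,F]$ has finitely many conjugacy classes of normal roots.

Our proof ends with a count of sign changes in a van Kampen diagram. Such counts go back to J.~Stallings \cite{Sta}. The idea of taking the signs from an invariant order is due to A.~Duncan and J.~Howie \cite{DH}, and L.~Louder and H.~Wilton \cite{LW} developed it into the notion of a stacking. Stackings that come from actions on the line were used by L.~Chen and Y.~Lodha \cite{CL} for free products of orderable groups; see also \cite{GMW}. We add two tools. The first closes up a trajectory of $r$ without changing the action on the given interval. The second is a one-sided substitute for a closed trajectory of $w$, which we call a section.

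In Section~\ref{Reduction} we introduce these notions and reduce the Main Theorem to two propositions, which are proved in Sections~\ref{Closing} and~\ref{Count}. Section~\ref{Applications} contains the proofs of the applications.

\section{Reduction to closed trajectories and sections}\label{Reduction}

A \emph{letter} is an element of $X\cup X^{-1}$. Throughout, $I=[a,b]$ with $a\leqslant b$.

\begin{definition}
Fix an action, and let $w=y_1\cdots y_\ell$ be a non-empty word, not necessarily reduced. We read indices modulo $\ell$. A \emph{section} of $w$ is a family of real numbers $(h_i)_{i\in\Z/\ell}$ with
\[
h_i\leqslant h_{i-1}\cdot y_i\qquad\text{for all }i.
\]
If equality holds for all $i$, we speak of a \emph{closed trajectory}.
\end{definition}

\begin{proposition}\label{PropCount}
Let $r\neq1$ be cyclically reduced and not a proper power. Suppose that, for some action, $r$ has a closed trajectory $(q_i)$. Then no word representing a non-trivial element of $\nc{r}$ has a section with all values in the open interval $(\min q_i,\max q_i)$.
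\end{proposition}

To produce closed trajectories we have to change the action outside $I$. Let $\kappa\colon\R\to I\cup\{\pm\infty\}$ be the map which is the identity on $I$, sends $(b,\infty)$ to $+\infty$ and sends $(-\infty,a)$ to $-\infty$. Two actions $\cdot$ and $*$ \emph{agree on $I$} if
\[
\kappa(p\cdot y)=\kappa(p*y)\qquad\text{for all }p\in I\text{ and all letters }y.
\]
This is an equivalence relation.

\begin{proposition}\label{PropClose}
Suppose that the cyclically reduced word $r\neq1$ crosses $I$ in both directions. Then there is an action which agrees with the given one on $I$ and for which $r$ has a closed trajectory $(q_i)$ with $\min q_i<a$ and $\max q_i>b$.
\end{proposition}

Two short lemmas connect these propositions. We call a word $u$ an \emph{ascent} if $a\cdot u>b$ and $a\cdot u'\in I$ for each proper prefix $u'$ of $u$. Likewise, $v$ is a \emph{descent} if $b\cdot v<a$ and $b\cdot v'\in I$ for each proper prefix $v'$ of $v$.

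\begin{lemma}\label{Ascent}
Every word $u$ with $a\cdot u>b$ contains an ascent as a subword, and every word $v$ with $b\cdot v<a$ contains a descent. Actions that agree on $I$ have the same ascents and the same descents. Hence they have the same words crossing $I$ upwards, and the same words crossing $I$ downwards.
\end{lemma}

\begin{proof}
Pass to a shortest subword $u$ with $a\cdot u>b$, and let $u=u'u''$ with $u',u''$ non-empty. By minimality, $a\cdot u'\leqslant b$. If $a\cdot u'<a$, then $a\cdot u''>a\cdot u'u''>b$, which also contradicts minimality. So $u$ is an ascent. Descents are found in the same way. Whether a word is an ascent or a descent depends only on the values $\kappa(p\cdot y)$ with $p\in I$, and this gives the remaining statements.
\end{proof}

\begin{lemma}\label{Section}
If the cyclically reduced word $w=y_1\cdots y_\ell$ does not cross $I$ downwards, then $w$ has a section with values in $I$.
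\end{lemma}

\begin{proof}
For $i\in\Z$ put
\[
h_i=\inf\{\,b\cdot y_{j+1}\cdots y_i\mid j\in\Z,\ j\leqslant i\,\}.
\]
This number depends only on $i$ modulo $\ell$. The hypothesis gives $h_i\geqslant a$, and the term $j=i$ gives $h_i\leqslant b$. Finally, $h_{i-1}\cdot y_i$ is the infimum of the terms with $j\leqslant i-1$, so it is at least $h_i$.
\end{proof}

\begin{proof}[Proof of the Main Theorem from Propositions \ref{PropCount} and \ref{PropClose}]
If $r=r_0^k$ with $k\geqslant2$, then $r_0$ has the same factors as $r$, and $w\in\nc{r_0}$. So we may assume that $r$ is not a proper power. By Proposition~\ref{PropClose} and Lemma~\ref{Ascent}, we may further assume that $r$ has a closed trajectory with $I\subset(\min q_i,\max q_i)$. By Proposition~\ref{PropCount}, $w$ has no section with values in $I$. Lemma~\ref{Section} shows that $w$ crosses $I$ downwards.

Conjugating the action by $p\mapsto-p$ interchanges the two directions. Therefore $w$ also crosses $I$ upwards.
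\end{proof}

\noindent\textbf{Examples.}
\begin{itemize}
\item[(i)] One direction is not enough in the Main Theorem. Let $x$ act by $p\mapsto p+1$ and let $y$ act trivially. Then $r=x^ny$ with $n\geqslant1$ crosses every interval upwards. Its consequence $[x,y]$ crosses $[0,1]$ in neither direction.
\item[(ii)] For the same action, $r=x^2yx^{-1}y$ crosses $I=\{0\}$ in both directions. It acts as a non-trivial translation, so it has no closed trajectory. Now redefine $y$ by $p*y=3p$ for $p\leqslant0$ and $p*y=p$ for $p\geqslant0$. The new action agrees with the old one on $I$, and $r$ has the closed trajectory $-\frac32,-\frac12,\frac12,\frac12,-\frac12$.
\end{itemize}

\section{Proof of Proposition \ref{PropClose}}\label{Closing}

We make one trajectory of $r$ escape upwards and another one downwards. The closed trajectory will lie between them.

\begin{lemma}\label{Push}
Let $z_1\cdots z_N$ be a reduced word whose prefix $z_1\cdots z_m$ is an ascent for the action $\cdot$. Then there is an action $*$ with the following properties.
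\begin{enumerate}
\item[\rm(1)] The actions $\cdot$ and $*$ agree on $I$.
\item[\rm(2)] If $y$ is a letter, $p\leqslant b$ and $p\cdot y\leqslant b$, then $p*y=p\cdot y$.
\item[\rm(3)] The points $p_i=a*z_1\cdots z_i$ satisfy $p_0,\dots,p_{m-1}\in I$ and $b<p_m<\dots<p_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $N\geqslant m$. For $N=m$ the given action will do. Suppose that $*$ has been constructed for $z_1\cdots z_N$, and let $z=z_{N+1}$. Put $c=\max\{b,p_0,\dots,p_{N-1}\}$, so that $c<p_N$. Choose an increasing homeomorphism $\alpha$ of $\R$ which is the identity on $(-\infty,c]$ and satisfies $\alpha(p_N)>p_N*z^{-1}$. Define an action $\circ$ by
\[
p\circ z=\alpha(p)*z,\qquad p\circ z^{-1}=\alpha^{-1}(p*z^{-1}),
\]
and $p\circ y=p*y$ for all other letters $y$. Then $p\circ y=p*y$ holds in each of the following cases:
\begin{equation}\label{unchanged}
y\neq z^{\pm1};\qquad y=z\text{ and }p\leqslant c;\qquad y=z^{-1}\text{ and }p*y\leqslant c.\tag{3.1}
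\end{equation}
Since $b\leqslant c$, property (2) passes to $\circ$. So does (1), because $\alpha$ fixes $I$ pointwise and $\kappa(\alpha^{-1}(p))=\kappa(p)$ for all $p$.

By \eqref{unchanged}, we have $p_{i-1}\circ z_i=p_i$ for $i<N$. The same is true for $i=N$, since $p_{N-1}\leqslant c$ and, the word being reduced, $z_N\neq z^{-1}$. Finally, $p_N\circ z=\alpha(p_N)*z>p_N$. This proves (3) for $N+1$.
\end{proof}

Reflecting the line gives the corresponding lemma for descents. In that version, (2) says that a step $p\mapsto p\cdot y$ is unchanged if both of its endpoints are at least $a$.

\begin{proof}[Proof of Proposition \ref{PropClose}]
By Lemma~\ref{Ascent}, the bi-infinite word $\cdots rrr\cdots$ contains an ascent $u$ and, further to the right, a descent $v$. Let $s$ be the subword that starts with this occurrence of $u$ and stops immediately before this occurrence of $v$. Let $r_1$ and $r_2$ be the cyclic permutations of $r$ that are read from the beginning of $u$ and from the beginning of $v$, respectively. Then
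\[
r_1s=sr_2.
\]
Choose $k$ so large that $s$ is a prefix of $r_1^k$ and $v$ is a prefix of $r_2^k$.

Apply Lemma~\ref{Push} to the reduced word $r_1^k$. For the resulting action $v$ is still a descent, so we can apply the reflected lemma to $r_2^k$. This second change does not affect the path of $a$ under $r_1^k$, because all points of that path are at least $a$. We arrive at an action $*$ which agrees with the original one on $I$ and satisfies
\[
a*s>b,\qquad a*r_1^k>a,\qquad b*r_2^k<b.
\]
As $r_1$ and $r_2$ act by increasing maps, we get $a*r_1>a$ and $b*r_2<b$.

Put $e=b*s^{-1}$. Then $e<a$ and $e*r_1=b*r_2s^{-1}<e$. By the intermediate value theorem, $r_1$ fixes a point $q\in(e,a)$. The images of $q$ under the prefixes of $r_1r_1\cdots$ form a closed trajectory of $r_1$, and thus, after a shift of indices, of $r$. This trajectory contains the points $q<a$ and $q*s>e*s=b$.
\end{proof}

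\section{Proof of Proposition \ref{PropCount}}\label{Count}

Let $r=z_1\cdots z_n$ and $(q_i)_{i\in\Z/n}$ be as in the proposition. We call a non-empty word \emph{admissible} if it has a section with values in $(\min q_i,\max q_i)$. Cyclic permutations of admissible words are admissible.

\subsection{Properties of a shortest counterexample}

\begin{lemma}\label{Split}
Let $w'w''$ be admissible, where $w'$ and $w''$ are non-empty words. Then $w'$ or $w''$ is admissible. If $w''=yy^{-1}$ for a letter $y$, then $w'$ is admissible.
\end{lemma}

\begin{proof}
Write $w'=y_1\cdots y_k$ and $w''=y_{k+1}\cdots y_\ell$, and let $(h_i)$ be a section of $w'w''$ with values in the required interval. If $h_0\leqslant h_k$, then $h_0\leqslant h_{k-1}\cdot y_k$, so $h_0,\dots,h_{k-1}$ is a section of $w'$. Otherwise $h_k<h_0\leqslant h_{\ell-1}\cdot y_\ell$, so $h_k,\dots,h_{\ell-1}$ is a section of $w''$. For $w''=yy^{-1}$ we have $h_0\leqslant h_k\cdot yy^{-1}=h_k$, which is the first case.
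\end{proof}

Suppose that Proposition~\ref{PropCount} is false. Let $w=y_1\cdots y_\ell$ be a shortest admissible word representing a non-trivial element of $\nc{r}$, and fix a section $(h_i)$ of $w$ with values in $(\min q_i,\max q_i)$.

By the second statement of Lemma~\ref{Split}, $w$ is cyclically reduced. Moreover, no cyclic permutation of $w$ has the form $w'w''$ with $w',w''$ non-empty and $w'\in\nc{r}$. Otherwise both words would be non-trivial elements of $\nc{r}$, and one of them would be admissible.

Let $D$ be a reduced van Kampen diagram for $w$ over $\langle X\mid r\rangle$; see \cite[Chapter~V]{LS}. By what we have just shown, the boundary circuit of $D$ is reduced and visits no vertex twice. Hence $D$ is a disc. We call its faces \emph{inner} and add an \emph{outer} face with label $w$, which gives a cell decomposition of the sphere. An \emph{interior edge} has inner faces on both sides, possibly the same one. A \emph{boundary edge} has an inner face on one side and the outer face on the other.

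\subsection{Heights of corners}

For $i,i'\in\Z/n$ and a letter $y$ we write $i\xrightarrow{\,y\,}i'$ if
\[
i'=i+1\text{ and }y=z_{i+1},\qquad\text{or}\qquad i'=i-1\text{ and }y=z_i^{-1}.
\]
In both cases $q_{i'}=q_i\cdot y$. Since $r$ is cyclically reduced, at most one of the two cases occurs for given $i$ and $y$.

The numbers $q_i$ need not be distinct. We break ties by means of a stacking. The next lemma is known \cite{DH,LW}, and we recall its derivation.

\begin{lemma}\label{Stack}
There are distinct positive integers $\tau_i$, $i\in\Z/n$, such that, whenever $i\xrightarrow{\,y\,}i'$ and $j\xrightarrow{\,y\,}j'$, we have $\tau_i<\tau_j$ if and only if $\tau_{i'}<\tau_{j'}$.
\end{lemma}

\begin{proof}
As $r$ is not a proper power, $G=F/\nc{r}$ is locally indicable \cite{Bro,How82}. So $G$ has a total order that is invariant under right multiplication \cite{BH}. No non-empty proper subword of $r$ is trivial in $G$ \cite{Wei}. Thus the images $g_i\in G$ of the prefixes $z_1\cdots z_i$, $i\in\Z/n$, are distinct. Let $\tau_i$ be the position of $g_i$ when these elements are listed in increasing order. The claim follows because $i\xrightarrow{\,y\,}i'$ implies $g_{i'}=g_iy$.
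\end{proof}

For each inner face we fix the starting point and direction in which its boundary reads $r$. Its \emph{side $i$} carries the letter $z_i$, and its \emph{corner $i$} lies between the sides $i$ and $i+1$. Since $D$ is reduced, the two face sides glued along an interior edge have different numbers. The corners of the outer face are numbered in the same manner, using $w$.

We define the \emph{height} of corner $i$ to be
\[
(q_i,\tau_i)\ \text{ in an inner face},\qquad(h_i,0)\ \text{ in the outer face}.
\]
Heights are compared lexicographically. Each end of an edge separates two corners, which we call \emph{neighbours}.

\begin{lemma}\label{Heights}
The following statements hold.
\begin{enumerate}
\item[\rm(1)] Neighbours have different heights.
\item[\rm(2)] At the two ends of an interior edge, the higher corner lies on the same side of the edge.
\item[\rm(3)] Traverse a boundary edge in the direction of $w$. If the outer corner is the lower one at the initial end, then it is the lower one at the terminal end.
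\end{enumerate}
\end{lemma}

\begin{proof}
Orient an interior edge in either way, and let $y$ be its label. Let $i,j$ be the numbers of the corners at its initial end, and $i',j'$ those of the corresponding corners at its terminal end. Then $i\xrightarrow{\,y\,}i'$ and $j\xrightarrow{\,y\,}j'$. If $i=j$, then the two face sides have the same number, because $i$ and $y$ determine the side. This is impossible, so $\tau_i\neq\tau_j$. Further, $q_{i'}=q_i\cdot y$ and $q_{j'}=q_j\cdot y$. Together with Lemma~\ref{Stack} this proves (2).

An outer and an inner corner differ in the second coordinate, which completes (1). For (3), let the edge have label $y_i$, and let $q$ and $q\cdot y_i$ be the first coordinates of the heights of its two inner corners. If the outer corner is lower at the initial end, then $h_{i-1}\leqslant q$. Hence $h_i\leqslant h_{i-1}\cdot y_i\leqslant q\cdot y_i$. Since all $\tau_j$ are positive, the outer corner is lower at the terminal end.
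\end{proof}

\subsection{Conclusion of the proof}

Let $D$ have $V$ vertices, $E$ edges and $K$ inner faces. Then $V-E+K=1$, and the sphere has $2E$ corners. By Lemma~\ref{Heights}~(1), no corner is its own neighbour, so each vertex has degree at least $2$.

Every corner lies between two edge ends. At each of them we give the corner the sign $+$ if it is higher than the neighbour across that edge end, and the sign $-$ otherwise. A corner is \emph{mixed} if its two signs differ. We count the number $M$ of mixed corners in two ways.

\medskip\noindent\textbf{Counting at the vertices.} A corner of maximal height at a vertex has two signs $+$, and one of minimal height has two signs $-$. So each vertex has at least two corners that are not mixed. This gives
\begin{equation}\label{upper}
M\leqslant2E-2V=2K-2.\tag{4.1}
\end{equation}

\noindent\textbf{Counting in the faces.} Call an edge a \emph{switch} if the higher corners at its two ends lie on different sides of it. Let $S$ be the number of switches. By Lemma~\ref{Heights}~(2), they are all boundary edges. Walking around a face, we read a cyclic sequence of signs. The sign changes exactly at the mixed corners and along the switches.

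Let $f$ be an inner face with $M_f$ mixed corners and $S_f$ switches. All inner faces have the same set of heights, and $h_i<\max q_j$ for all $i$. So the highest corner of $f$ has maximal height among all corners of the sphere, and its signs are $+$. In the same way, the signs of the lowest corner of $f$ are $-$. Therefore $M_f+S_f\geqslant2$. Each switch lies on exactly one inner face, so the inner faces together have at least $2K-S$ mixed corners.

Now walk around the outer face in the direction of $w$. By Lemma~\ref{Heights}~(3), every switch changes the sign from $+$ to $-$. There must then be at least $S$ changes from $-$ to $+$, and these can only occur at corners. So the outer face has at least $S$ mixed corners.

Altogether $M\geqslant(2K-S)+S=2K$. This contradicts \eqref{upper} and proves Proposition~\ref{PropCount}. The proof of the Main Theorem is complete.\hfill$\square$

\section{Proofs of the applications}\label{Applications}

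\begin{proof}[Proof of Corollary \ref{Signed}]
Let $x$ act by $p\mapsto p+1$, and let the other generators act trivially. A word crosses $[0,m-1]$ upwards exactly if it has a factor $u$ with $u_x\geqslant m$, and downwards exactly if it has a factor $v$ with $v_x\leqslant-m$. So the first statement is a special case of the Main Theorem. The second one is the case $m=1$.
\end{proof}

The remaining proofs use an action adapted to a given word.

\begin{lemma}\label{Monotone}
Let $u$ be a reduced word of length $s\geqslant1$. There is an action with $0\cdot u=s$ and $|p\cdot y-p|\leqslant1$ for all $p\in\R$ and all letters $y$.
\end{lemma}

\begin{proof}
Write $u=y_1\cdots y_s$. For $x\in X$ consider the following points of $\R^2$:
\[
(i-1,i)\ \text{ for }y_i=x,\qquad(j,j-1)\ \text{ for }y_j=x^{-1},\qquad(-1,-1),\qquad(s+1,s+1).
\]
If $y_i=x$ and $y_j=x^{-1}$, then $|i-j|\geqslant2$. Hence, of any two of these points, one is strictly larger than the other in both coordinates. Let $x$ act by the piecewise linear homeomorphism that interpolates them and is the identity outside $[-1,s+1]$. This map and its inverse move each point by at most $1$. By construction, $(i-1)\cdot y_i=i$ for all $i$.
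\end{proof}

\subsection{Words with a generator of constant sign}

\begin{proof}[Proof of Theorem \ref{Roots}]
Let $r$ be a cyclically reduced normal root of $w$. Since $w$ is a product of conjugates of $r^{\pm1}$, there is an integer $d$ with
\begin{equation}\label{sums}
w_y=d\,r_y\qquad\text{for all }y\in X.\tag{5.1}
\end{equation}
We have $w_x=m\geqslant1$. After inverting $r$ if necessary, $d$ and $k=r_x$ are positive and $dk=m$. So $x$ occurs in $r$, and by Corollary~\ref{Signed} the letter $x^{-1}$ does not. Thus a cyclic permutation of $r$ has the form $xg_1\cdots xg_k$ with reduced words $g_i$ that do not contain $x^{\pm1}$.

Suppose that $g=g_i$ has length $s\geqslant1$. We show that $s\leqslant L$. Take the action of Lemma~\ref{Monotone} for $g$, and redefine $x$ by $p\cdot x=p-s$. We still have $0\cdot g=s$. Put $I=[a,b]=[\frac12,s-\frac12]$. Then
\[
a\cdot g>0\cdot g>b\qquad\text{and}\qquad b\cdot x<a,
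\]
so $r$ crosses $I$ in both directions. By the Main Theorem and Lemma~\ref{Ascent}, some factor $u$ of $w$ is an ascent. The letter $x$ sends all of $I$ below $a$, so it cannot occur in $u$. The letter $x^{-1}$ does not occur in $w$ at all. Every other letter moves points by at most $1$, whence $|u|>b-a=s-1$. Therefore $s\leqslant|u|\leqslant L$.

For (1), note that $L\leqslant|w|-m$, and so
\[
|r|\leqslant k(L+1)\leqslant m(|w|-m+1)\leqslant\tfrac14(|w|+1)^2.
\]
Magnus' algorithm for the word problem in one-relator groups \cite{Mag32} decides for each of the finitely many candidates $r$ whether $w\in\nc{r}$.

For (2), let $w$ be positive. By Corollary~\ref{Signed}, no generator occurs in $r$ with both signs. By \eqref{sums}, all exponent sums of $r$ are non-negative. So $r$ is positive, and summing \eqref{sums} over $X$ gives $|w|=d\,|r|$.
\end{proof}

\begin{remark}\label{Sharp}
Normal roots of quadratic length do occur. In $F(x,y,z)$ let $p\geqslant1$ and $v=z^pyz^{-p}$, and put
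\[
w=x^pv^{p+1}=x^pz^py^{p+1}z^{-p},\qquad r=(xv)^pv.
\]
Modulo $r$, the element $c=xv$ satisfies $v=c^{-p}$ and $x=c^{p+1}$. Hence $w\in\nc{r}$. We have $|w|=4p+1$, while the cyclically reduced length of $r$ is $2p^2+2p+1>|w|^2/8$.
\end{remark}

\subsection{Relators with mutually inverse factors}

\begin{proof}[Proof of Theorem \ref{Girth}]
We may assume $s=|u|\geqslant1$, and it suffices to treat a cyclically reduced word $1\neq w\in\nc{r}$. Take the action of Lemma~\ref{Monotone} for $u$, and put $I=[a,b]=[\frac12,s-\frac12]$. Then $a\cdot u>s>b$ and $b\cdot u^{-1}<0<a$. So $r$ crosses $I$ in both directions, and by the Main Theorem the same holds for $w$.

Now apply Proposition~\ref{PropClose} to $w$. For an action $*$ that agrees with ours on $I$, the word $w$ has a closed trajectory through a point below $a$ and a point above $b$. Cutting at these two points gives a cyclic permutation $w'w''$ of $w$ with $a*w'>b$ and $b*w''<a$. By Lemma~\ref{Ascent}, $w'$ contains an ascent and $w''$ contains a descent for the original action. Each of these has length greater than $b-a=s-1$. Thus $|w|\geqslant2s$.
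\end{proof}

The relator $x^syx^{-s}y$, of length $2s+2$, shows that the factor $2$ cannot be increased.

\begin{proof}[Proof of Corollary \ref{Scl}]
We use M.~Culler's description of products of commutators \cite{Cul}: a cyclically reduced word of commutator length $g\geqslant1$ has a cyclic permutation which is a concatenation of at most $12g-6$ non-empty words, and these words can be grouped into mutually inverse pairs.

Apply this to $r^k$, where $k\geqslant1$. We obtain factors $u$ and $u^{-1}$ of $r$ with
\[
|u|\geqslant\frac{k\,|r|}{12\cl(r^k)-6}.
\]
By Theorem~\ref{Girth}, $|w|\geqslant2|u|$, and hence
\[
|r|\leqslant\frac{6\cl(r^k)-3}{k}\,|w|.
\]
Setting $k=1$ gives the first inequality, and letting $k\to\infty$ gives the second.
\end{proof}

\end{document}
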